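\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Comp}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
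\newtheorem{defi}[equation]{Definition}
\newtheorem*{related}{Related work}
\newtheorem*{conv*}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Equivariant Kasparov theory as a summand]{Equivariant Kasparov theory as a summand of ordinary Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every countable group $G$, the $G$-equivariant $KK$-theory of separable $\Cstar$-algebras is a natural direct summand of non-equivariant $KK$-theory. More precisely, there is a countable group $\Lambda$ mapping onto $G$ such that the descent map $\KK^G(A,B)\to\KK(A\rtimes_r\Lambda,B\rtimes_r\Lambda)$ has a natural left inverse, with no hypothesis on $A$ or~$B$. The left inverse takes central vectors for the kernel of $\Lambda\to G$, which has property~(T). Hence $\KK^G$ admits a faithful and conservative triangulated functor to $\KK$, and we deduce the same for compact Lie groups. For finite $G$ we also characterize the $G$-cell algebras by their crossed products and one further invariant. If all separable nuclear $\Cstar$-algebras satisfy the UCT, it follows that all nuclear $G$-algebras are $G$-cell algebras up to a tensor-nilpotent error, and that the equivariant K\"unneth spectral sequence converges for any two of them.
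\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Descent~\cite{kasparov} is the standard way to pass from equivariant to ordinary Kasparov theory. It loses a great deal of information. For instance, if a countable group $G$ acts on $C_0(G)$ by translation, then descent on the endomorphisms of this algebra is the augmentation $\Z G\to\Z$. One can avoid the loss by remembering the dual coaction~\cite{baaj-skandalis}, but this only trades one equivariant theory for another.

For a finite group $G$, Dell'Ambrogio~\cite{mackey} asked how far $\KK^G$ can be reduced to K-theory, and he constructed universal coefficient and K\"unneth spectral sequences from the Mackey module $k^G_*(A)=\{K^H_*(A)\}_{H\leqslant G}$. They apply when $A$ is a \emph{$G$-cell algebra}, that is, an object of the localizing subcategory $\Cell^G\subseteq\KK^G$ generated by the algebras $C(G/H)$. Some such restriction is unavoidable, since even for the trivial group $KK$-theory is not determined by K-theory~\cite{skandalis}. One would therefore like to separate the difficulties caused by the group from those already present in~$\KK$.

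\begin{question*}
Can equivariant $KK$-theory be reduced to non-equivariant $KK$-theory, without any restriction on the algebras?
\end{question*}

We show that it can, and not only for finite groups. The idea is to perform descent for a larger group $\Lambda$, acting through a surjection $\Lambda\to G$ with kernel~$\Gamma$. A Kasparov module over two crossed products by $\Lambda$ carries a left and a right action of $\Lambda$, hence a conjugation action, and $G$ acts on the $\Gamma$-invariant vectors of a suitable completion. Two facts make these vectors into a Kasparov module. If $\Gamma$ has property~(T), they form a complemented submodule. If moreover the left action of $\Lambda$ and the right action of $\Gamma$ satisfy a condition of Akemann--Ostrand type, then compression to this submodule preserves compactness. Finally, if the nontrivial $\Gamma$-conjugacy classes in $\Lambda$ are infinite, the construction undoes descent. We call an extension with these three properties a \emph{Kazhdan cover} of~$G$ (Definition~\ref{def:cover}).

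\begin{thm*}[Prop.~\ref{prop:exist} and Thm.~\ref{thm:main}]
Every countable group $G$ has a Kazhdan cover $\Lambda=\Gamma\rtimes G$. For all separable $G$-$\Cstar$-algebras $A$ and $B$, the descent homomorphism
\[
j\colon \KK^G(A,B)\longrightarrow \KK(A\rtimes_r\Lambda,\,B\rtimes_r\Lambda)
\]
has an additive left inverse $R$, and $R(j(g)\circ y\circ j(f))=g\circ R(y)\circ f$ for all morphisms $f,g$ of $\KK^G$ and $y$ of $\KK$ for which this makes sense.
\end{thm*}

In particular, $\KK^G$ has a faithful triangulated functor to $\KK$. We deduce a similar theorem for compact Lie groups (Corollary~\ref{cor:lie}). We do not claim that $j$ is full, and it does not preserve nuclearity. Here are some immediate consequences.

\begin{thm}\label{thm:appl}
Let $\Lambda=\Gamma\rtimes G$ be a Kazhdan cover of a countable group~$G$.
\begin{enumerate}
\item A morphism $f$ of $\KK^G$ is invertible if and only if $j(f)$ is. Thus $A\cong0$ in $\KK^G$ if and only if $A\rtimes_r\Lambda\cong0$ in $\KK$.
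\item Kasparov's ring $\KK^G(\C,\C)$ is a subring and an additive direct summand of $\KK(\Cstar_r\Lambda,\Cstar_r\Lambda)$. The same holds for $\Z G$ inside $\KK(\Cstar_r\Gamma,\Cstar_r\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $y$ is inverse to $j(f)$, then $R(y)$ is inverse to $f$. For (2), take $A=B=\C$ and $A=B=C_0(G)$; the algebra $C_0(G)\rtimes_r\Lambda$ is Morita equivalent to $\Cstar_r\Gamma$.
\end{proof}

For example, the Dirac morphism $\mathsf P\to\C$ of \cite{meyer-nest} is invertible in $\KK^G$, which is the strong form of the Baum--Connes conjecture, exactly when $\mathsf P\rtimes_r\Lambda\to\Cstar_r\Lambda$ is an ordinary $KK$-equivalence.

In the second half of the article we return to finite groups, and ask how membership in $\Cell^G$ is related to the ordinary universal coefficient theorem (UCT) of~\cite{rs}. If $C\leqslant G$ is cyclic, a generator of $C$ acts on a $G$-algebra $A$ by a $C$-equivariant automorphism. We call $A$ \emph{spinless} if, for every $C$, this automorphism becomes the identity after a certain localization of $\KK^C$ (Definition~\ref{def:spin}).

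\begin{thm*}[Thms.~\ref{thm:cell} and~\ref{thm:powers}]
Let $G$ be finite and let $A$ be a separable $G$-$\Cstar$-algebra. Then $A\in\Cell^G$ if and only if $A$ is spinless and $A\rtimes C$ satisfies the UCT for all cyclic $C\leqslant G$.

If $A\rtimes C$ and $A^{\otimes|C|}\rtimes C$ satisfy the UCT for all cyclic $C\leqslant G$, then the cone of the $G$-cell approximation of $A$ is tensor-nilpotent. It vanishes if $A$ is also dualizable.
\end{thm*}

The spin condition in the first statement cannot be omitted (Proposition~\ref{prop:sharp}). The second statement leads to the following conditional result.

\begin{thm*}[Thm.~\ref{thm:nuclear}]
Suppose that all separable nuclear $\Cstar$-algebras satisfy the UCT, and let $G$ be finite. Then every separable nuclear $G$-$\Cstar$-algebra which is dualizable in $\KK^G$ is a $G$-cell algebra. Moreover, the K\"unneth spectral sequence of \cite{mackey} converges strongly to $K^G_*(A\otimes B)$ for all separable nuclear $G$-$\Cstar$-algebras $A$ and~$B$.
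\end{thm*}

We do not know whether a nuclear algebra can be tensor-nilpotent and nonzero in $\KK^G$. For this reason we do not obtain that the UCT problem is equivalent to its equivariant version.

\begin{related}
The closest precursor of the main theorem is the work of Skandalis~\cite{skandalis}, who combined Kazhdan projections with the Akemann--Ostrand property~\cite{ao} to find algebras that are not K-nuclear. The use of central vectors in bimodules goes back to Connes and Jones~\cite{connes-jones}, and the last claim of Theorem~\ref{thm:appl} is reminiscent of Connes' theorem that the factor of an ICC Kazhdan group has a discrete outer automorphism group~\cite{connes}. The isometry in Lemma~\ref{lemma:compact} is the one commonly used to verify the Akemann--Ostrand property, see~\cite{higson-guentner}. Our groups come from Belegradek and Osin~\cite{bo}, and the boundary theory we need from Ozawa~\cite{ozawa}.

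Universal coefficient short exact sequences for $G$-cell algebras are known for cyclic groups of prime order~\cite{koehler} and of squarefree order~\cite{mn2}, and for all finite groups after inverting~$|G|$~\cite{mn}; see also~\cite{bd}. Using a theorem of Arano and Kubota~\cite{ak}, Meyer and Nadareishvili~\cite{mn} showed that $\Cell^G$ consists of the actions equivalent to one on a type~I algebra. They asked whether the UCT for the crossed products by cyclic subgroups suffices for membership. Sections~\ref{sec:spin} and~\ref{sec:powers} address that question. The functor used in Section~\ref{sec:powers} is modelled on the geometric fixed points of a norm~\cite{hhr}; tensor powers in $KK$-theory are studied in~\cite{cekn}.
\end{related}

\begin{conv*}
Algebras are separable complex $\Cstar$-algebras. The symbol $\otimes$ denotes the minimal tensor product, with the diagonal action unless stated otherwise, and $\Comp$ denotes compact operators. We use the tensor triangulated structure of $\KK^G$ from~\cite{meyer-nest}. By~\cite{meyer-univ}, every homotopy invariant, stable, split exact functor on $G$-algebras factors through $\KK^G$, and every morphism of $\KK^G$ is a composite of equivariant $*$-homomorphisms and inverses of such. An object $X$ is \emph{tensor-nilpotent} if $X^{\otimes m}\cong0$ for some~$m$.
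\end{conv*}

\section{Kazhdan covers}

This section contains all the group theory we need.

\subsection{The definition}
We write $\lambda$ for the left regular representation of a group~$\Gamma$.

\begin{defi}\label{def:cover}
A \emph{Kazhdan cover} of $G$ is an extension $1\to\Gamma\to\Lambda\to G\to1$ of countable groups with the following properties.
\begin{enumerate}
\item[(K1)] The group $\Gamma$ is infinite and has property (T).
\item[(K2)] For every $x\in\Lambda\smallsetminus\{1\}$, the set $\{\gamma x\gamma^{-1}\mid\gamma\in\Gamma\}$ is infinite.
\item[(K3)] For every finite set $F\subseteq\Gamma$ and every $\varepsilon>0$, there is a map $\mu$ from $\Lambda$ to the unit sphere of $\ell^2\Gamma$ such that, for all $\gamma\in F$ and $s\in\Lambda$,
\[
\sup_{x\in\Lambda}\|\mu(x\gamma^{-1})-\lambda_\gamma\mu(x)\|\leqslant\varepsilon
\qquad\text{and}\qquad
\lim_{x\to\infty}\|\mu(sx)-\mu(x)\|=0 .
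\]
\end{enumerate}
\end{defi}

By (K1), the full group algebra $\Cstar\Gamma$ contains the Kazhdan projection $p$. In any unitary representation of $\Gamma$ on a Hilbert module, $p$ acts as the projection onto the invariant vectors. It is fixed by all automorphisms of $\Gamma$, and $\lambda(p)=0$.

\subsection{Existence}

\begin{prop}\label{prop:exist}
Every countable group $G$ has a Kazhdan cover of the form $\Lambda=\Gamma\rtimes G$.
\end{prop}

\begin{proof}
A Kazhdan cover of a group restricts to one of each subgroup, by taking the preimage. Now $G$ embeds in a finitely generated group, and hence in the free product of that group with~$\Z$. So we may assume that $G$ is infinite and finitely generated, and has no nontrivial finite normal subgroup.

Apply \cite[Thm.~1.1]{bo} with $Q=S=G$ and with $H$ an infinite hyperbolic group with property~(T). It yields a group $\Lambda=\Gamma\rtimes G$ which is hyperbolic relative to the proper subgroup~$G$, where $\Gamma$ is a quotient of $H$ and so has property~(T). By~\cite{bowditch}, $\Lambda$ acts with finite quotient on a countable connected fine hyperbolic graph $\Theta$. The infinite vertex stabilizers are exactly the conjugates of $G$, and the stabilizers of two distinct vertices have finite intersection. In particular,
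\begin{equation}\label{eq:malnormal}
G\cap sGs^{-1}\text{ is finite for all }s\in\Lambda\smallsetminus G .
\end{equation}
So $G$ has infinite index in $\Lambda$, and (K1) holds.

Let $\Delta\Theta$ be the union of the vertex set $V(\Theta)$ and the Gromov boundary, with Bowditch's compact, first countable topology. We use three results of Ozawa~\cite{ozawa}.
\begin{enumerate}
\item[(a)] For every finite $F\subseteq\Lambda$ and $\varepsilon>0$ there is a Borel map $\eta\colon\Delta\Theta\to\Prob(V(\Theta))$ with $\|s\eta(z)-\eta(sz)\|_1<\varepsilon$ for all $s\in F$ and all~$z$. (This is Lemma~8 with the proof of Theorem~1. It makes no assumption on the stabilizers.)
\item[(b)] If a group admits maps as in (a) and its vertex stabilizers are amenable, then it acts amenably on $\Delta\Theta$ (Proposition~11, with $Y$ a point).
\item[(c)] If vertices $a_n,b_n$ at bounded distance converge to distinct points $a,b$, then for large $n$ every geodesic from $a_n$ to $b_n$ passes through $a$ and $b$ (Lemma~9).
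\end{enumerate}
The normal subgroup $\Gamma$ meets each conjugate of $G$ trivially, so its vertex stabilizers are finite. By (a) and~(b), for every finite $F\subseteq\Gamma$ and $\varepsilon>0$ there is a norm continuous map $\zeta\colon\Delta\Theta\to\Prob(\Gamma)$ such that
\begin{equation}\label{eq:amenable}
\|\gamma\zeta(z)-\zeta(\gamma z)\|_1\leqslant\varepsilon^2\qquad(\gamma\in F,\ z\in\Delta\Theta).
\end{equation}
Fix a vertex $o$. We claim that
\begin{equation}\label{eq:small}
\lim_{x\to\infty}\|\zeta(xso)-\zeta(xo)\|_1=0\qquad(s\in\Lambda).
\end{equation}
We argue as in \cite[Prop.~12]{ozawa}. If the claim fails, there are distinct $x_n\in\Lambda$ with $x_no\to a$ and $x_nso\to b\neq a$. By (c), $a$ and $b$ are vertices, and $x_n^{-1}a$, $x_n^{-1}b$ eventually lie on a fixed geodesic from $o$ to $so$. Then infinitely many $x_n$ lie in one coset of the finite group fixing both $a$ and $b$, which is absurd.

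Put $\mu(x)=\zeta(x^{-1}o)^{1/2}$. Since $\|m^{1/2}-m'^{1/2}\|_2^2\leqslant\|m-m'\|_1$ for probability measures $m$ and $m'$, property (K3) follows from \eqref{eq:amenable} and~\eqref{eq:small}.

It remains to prove (K2). The elements with finite $\Gamma$-conjugacy class form a normal subgroup $L$ of $\Lambda$. Suppose that $L$ is infinite, and choose distinct $\Gamma$-conjugacy classes $O_n\subseteq L$. For $F$, $\varepsilon$, $\zeta$ as above, let $m_n\in\Prob(\Gamma)$ be the average of $\zeta(xo)$ over $x\in O_n$. It is also the average of $\zeta(\gamma x\gamma^{-1}o)$. So \eqref{eq:amenable} and \eqref{eq:small} give $\limsup_n\|\gamma m_n-m_n\|_1\leqslant\varepsilon^2$ for $\gamma\in F$. Thus $\Gamma$ is amenable, contradicting (K1).

Hence $L$ is finite, and a finite index subgroup of $G$ centralizes it. By \eqref{eq:malnormal} we have $L\subseteq G$. So $L$ is a finite normal subgroup of $G$, and is trivial.
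\end{proof}

\section{Central vectors in Kasparov modules}\label{sec:central}

Fix a Kazhdan cover $1\to\Gamma\to\Lambda\to G\to1$. We regard $G$-algebras as $\Lambda$-algebras on which $\Gamma$ acts trivially.

\subsection{Completion of modules}\label{subsec:hat}
For a $G$-algebra $B$ put $D_B=B\rtimes_r\Lambda$. Let $u_s$ ($s\in\Lambda$) be the canonical unitary multipliers and $\mathbb E\colon D_B\to B$ the canonical conditional expectation. If $\E$ is a Hilbert $D_B$-module, let $\widehat\E$ be its completion for the $B$-valued inner product $\mathbb E\langle\xi,\eta\rangle$. This Hilbert $B$-module is countably generated if $\E$ is. Every adjointable operator on $\E$ extends to an adjointable operator on $\widehat\E$, denoted by the same letter.

Since $\mathbb E(u_sdu_s^*)=s\cdot\mathbb E(d)$, the formula
\[
\rho_s(\xi)=\xi u_s^*\qquad(s\in\Lambda,\ \xi\in\E)
\]
makes $\widehat\E$ a $\Lambda$-equivariant Hilbert $B$-module. Each $\rho_s$ commutes with the operators coming from~$\E$. For $\gamma\in\Gamma$, the map $\rho_\gamma$ is a $B$-linear unitary.

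For example, $\widehat{D_B}=\bigoplus_{x\in\Lambda}u_xB=\ell^2\Lambda\otimes B$. Here $b\in B$ acts on the left by the diagonal matrix with entries $x^{-1}\cdot b$. The operators $u_s$ and $\rho_\gamma$ ($\gamma\in\Gamma$) act on the factor $\ell^2\Lambda$, by $\delta_x\mapsto\delta_{sx}$ and $\delta_x\mapsto\delta_{x\gamma^{-1}}$.

A compact operator on $\E$ is usually not compact on $\widehat\E$. The next lemma shows that it becomes so on central vectors.

\begin{lemma}\label{lemma:compact}
Let $v$ be a unitary representation of $\Gamma$ on a countably generated Hilbert $D_B$-module~$\E$. Consider the representation $\kappa_\gamma=v_\gamma\rho_\gamma$ on $\widehat\E$, and put $\Pi=\kappa(p)$. Then $\Pi k\in\Comp(\widehat\E)$ for every $k\in\Comp(\E)$.
\end{lemma}

\begin{proof}
By Kasparov's stabilization theorem, after adding a summand on which $v$ is trivial, we may assume that $\E=\ell^2\otimes D_B$. Then $\Comp(\E)=\Comp(\ell^2)\otimes D_B$ and $\widehat\E=\ell^2\otimes\ell^2\Lambda\otimes B$.

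Let $\delta,\varepsilon>0$. Choose $f\in\C\Gamma$ with $\|f-p\|\leqslant\delta$ in $\Cstar\Gamma$, let $F$ be its support, and take $\mu$ as in (K3). Define an isometry
\[
V_0\colon\ell^2\Lambda\to\ell^2\Lambda\otimes\ell^2\Gamma,\qquad V_0\delta_x=\delta_x\otimes\mu(x).
\]
It induces adjointable isometries $V_1\colon\widehat{D_B}\to\widehat{D_B}\otimes\ell^2\Gamma$ and $V\colon\widehat\E\to\widehat\E\otimes\ell^2\Gamma$. The first condition in (K3) gives
\begin{equation}\label{eq:right}
\|V\rho_\gamma-(\rho_\gamma\otimes\lambda_\gamma)V\|\leqslant\varepsilon\qquad(\gamma\in F).
\end{equation}
The second says that $c_s=V_0u_s-(u_s\otimes1)V_0$ is a compact operator between Hilbert spaces. For $b\in B$ we have $V_1b=(b\otimes1)V_1$, and so
\[
V_1u_sb-(u_sb\otimes1)V_1=(c_s\otimes1_B)\,b .
\]
The right-hand side is a norm limit of finite matrices with entries in $B$, so it is compact. The elements $u_sb$ span a dense subspace of $D_B$. Writing $\equiv$ for equality modulo $\Comp(\widehat\E,\widehat\E\otimes\ell^2\Gamma)$, we conclude that $Vk\equiv(k\otimes1)V$ for all $k\in\Comp(\E)$. Apply this to $v_\gamma k$ and to $k$:
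\[
Vv_\gamma k\equiv(v_\gamma k\otimes1)V\equiv(v_\gamma\otimes1)Vk .
\]
Together with \eqref{eq:right}, this shows that $V\kappa(f)k-(\kappa\otimes\lambda)(f)Vk$ is within $\varepsilon\|f\|_1\|k\|$ of a compact operator.

By Fell's absorption principle, $\kappa\otimes\lambda$ is unitarily equivalent to $1\otimes\lambda$. Hence $(\kappa\otimes\lambda)(p)=0$ and $\|(\kappa\otimes\lambda)(f)\|\leqslant\delta$. So $\Pi k=V^*V\kappa(p)k$ is within $(2\delta+\varepsilon\|f\|_1)\|k\|$ of a compact operator. Let first $\varepsilon$ and then $\delta$ tend to zero.
\end{proof}

\subsection{The retraction}
Suppose for now that $A$ is unital. Classes in $\KK(D_A,D_B)$, and homotopies between them, can then be represented by Kasparov modules $(\E,T)$ with $T=T^*$ on which $D_A$ acts unitally. Given such a module, let $v_s$ be the left action of $u_s$ and set
\[
\kappa_s=v_s\rho_s\quad(s\in\Lambda),\qquad\Pi=\kappa(p).
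\]
With the action $\kappa$ and the left action of $A\subseteq D_A$, the module $\widehat\E$ is a graded $\Lambda$-equivariant $A$-$B$-bimodule. The projection $\Pi$ is even. It commutes with $A$ because $\Gamma$ acts trivially on $A$, and with every $\kappa_s$ because $\Gamma$ is normal. As $\Gamma$ acts trivially on $\Pi\widehat\E$, this is a countably generated, graded, $G$-equivariant $A$-$B$-bimodule.

\begin{lemma}\label{lemma:cycle}
The pair $(\Pi\widehat\E,\Pi T\Pi)$ is a $G$-equivariant Kasparov $A$-$B$-module.
\end{lemma}

\begin{proof}
Since $T$ commutes with $\rho_s$, we have
\begin{equation}\label{eq:almost}
\kappa_sT\kappa_s^{-1}-T=v_sTv_s^*-T\in\Comp(\E)\qquad(s\in\Lambda).
\end{equation}
Take $s=\gamma^{-1}\in\Gamma$ and multiply on the left by $\Pi=\Pi\kappa_\gamma^{-1}$. By Lemma~\ref{lemma:compact}, $\Pi T\kappa_\gamma-\Pi T$ is compact on $\widehat\E$. By linearity and continuity, so is $\Pi T\kappa(f)-\tau(f)\Pi T$ for every $f\in\Cstar\Gamma$, where $\tau$ is the trivial representation. For $f=p$ we find that $\Pi T\Pi-\Pi T$ is compact.

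Therefore $(\Pi T\Pi)^2-\Pi$ differs from $\Pi(T^2-1)\Pi$ by a compact operator. Moreover,
\[
[a,\Pi T\Pi]=\Pi[a,T]\Pi,\qquad
\kappa_s\Pi T\Pi\kappa_s^{-1}-\Pi T\Pi=\Pi(\kappa_sT\kappa_s^{-1}-T)\Pi
\]
for $a\in A$ and $s\in\Lambda$. The operators $T^2-1$, $[a,T]$ and \eqref{eq:almost} lie in $\Comp(\E)$, so their compressions by $\Pi$ are compact by Lemma~\ref{lemma:compact}.
\end{proof}

\begin{lemma}\label{lemma:natural}
For unital $A$, the assignment $(\E,T)\mapsto(\Pi\widehat\E,\Pi T\Pi)$ defines a homomorphism $R\colon\KK(D_A,D_B)\to\KK^G(A,B)$. It is natural for unital equivariant $*$-homomorphisms in $A$ and for all equivariant $*$-homomorphisms in $B$, and $R\circ j=\id$.
\end{lemma}

\begin{proof}
The construction clearly commutes with direct sums and with restriction of the left action. Let $\varphi\colon B\to B'$ be equivariant, and consider the map
\[
\widehat\E\otimes_BB'\longrightarrow(\E\otimes_{D_B}D_{B'})^{\wedge},\qquad\xi\otimes b'\mapsto\xi\otimes b'\quad(\xi\in\E,\ b'\in B').
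\]
It is isometric because $\mathbb E$ commutes with $\varphi$, and surjective because $\xi\otimes u_sb'=\xi u_s\otimes b'$. It intertwines the actions of $A$, the operators induced by $T$, and the actions of $\Lambda$, hence also the projections $\Pi\otimes1$ and~$\Pi$. So the construction is natural in $B$ at the level of modules. Applied to the evaluations $C([0,1],B)\to B$, this shows that it respects homotopy. Thus $R$ is well defined and natural.

Let $(\mathcal F,S)$ be a $G$-equivariant Kasparov $A$-$B$-module, with unital left action and $S=S^*$. Its descent is $(\E,T)=(\mathcal F\otimes_BD_B,S\otimes1)$, with $v_s(\xi\otimes d)=s\xi\otimes u_sd$. Hence
\[
\widehat\E=\bigoplus_{x\in\Lambda}\mathcal F\otimes u_x,\qquad\kappa_s(\xi\otimes u_x)=s\xi\otimes u_{sxs^{-1}} .
\]
The norms of the components of a vector tend to zero as $x\to\infty$. For a $\Gamma$-invariant vector they are constant on $\Gamma$-conjugacy classes. By (K2), $\Pi\widehat\E=\mathcal F\otimes u_1$. On this summand the actions of $A$ and $G$ are the given ones, and $T$ restricts to~$S$.
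\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a Kazhdan cover of the countable group $G$, and let $j\colon\KK^G\to\KK$ be the functor $A\mapsto A\rtimes_r\Lambda$. For all $A,B\in\KK^G$ there is a homomorphism
\[
R\colon\KK(A\rtimes_r\Lambda,B\rtimes_r\Lambda)\longrightarrow\KK^G(A,B)
\]
such that $R\circ j=\id$, and such that $R(j(g)\circ y\circ j(f))=g\circ R(y)\circ f$ for all $f\in\KK^G(A',A)$, $g\in\KK^G(B,B')$ and $y\in\KK(A\rtimes_r\Lambda,B\rtimes_r\Lambda)$.
\end{thm}

\begin{proof}
The unitization sequence $0\to A\to A^+\to\C\to0$ splits equivariantly, so it gives a split exact sequence of reduced crossed products. Hence $\KK^G(A,B)$ and $\KK(D_A,D_B)$ are the cokernels of
\[
\KK^G(\C,B)\to\KK^G(A^+,B)\qquad\text{and}\qquad\KK(D_\C,D_B)\to\KK(D_{A^+},D_B).
\]
For arbitrary $A$, let $R$ be the map induced on cokernels by Lemma~\ref{lemma:natural}. Then $R\circ j=\id$, and the second formula holds whenever $f$ and $g$ are equivariant $*$-homomorphisms. Naturality passes to inverses and composites, so it holds for all morphisms of~$\KK^G$.
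\end{proof}

The functor $j$ is triangulated and preserves countable coproducts~\cite{meyer-nest}. In particular, the theorem also covers the odd groups.

\begin{remark}
In the first variable we only used a covariant representation of $(A,\Lambda)$. So $R$ is defined on $\KK(A\rtimes_{\max}\Lambda,B\rtimes_r\Lambda)$, and the theorem holds for full crossed products as well.
\end{remark}

\subsection{Compact Lie groups}
A functor is called \emph{separable} if the maps it induces on morphisms have left inverses that are natural in both variables. Theorem~\ref{thm:main} says that $j$ is separable. Composites of separable functors are separable.

\begin{cor}\label{cor:lie}
For every compact Lie group $G$ there is a separable, triangulated, coproduct-preserving functor $\KK^G\to\KK$.
\end{cor}

\begin{proof}
Let $\T$ be a maximal torus and $N$ its normalizer in $G$. There is a finite subgroup $H\leqslant N$ with $N=\T H$, because the class of the extension $\T\to N\to N/\T$ is torsion and so comes from a finite subgroup of $\T$. Thus $N=(\T\rtimes H)/Z$ with $Z$ finite. We show that each of the four triangulated, coproduct-preserving functors
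\[
\KK^G\longrightarrow\KK^N\longrightarrow\KK^{\T\rtimes H}\longrightarrow\KK^{\widehat\T\rtimes H}\longrightarrow\KK
\]
described below is separable.

The first is restriction. Under the adjunction $\KK^N(A,B)\cong\KK^G(A,C(G/N)\otimes B)$ it is induced by the unit map $\C\to C(G/N)$. The manifold $G/N$ has the rational cohomology of a point, so the class of its de Rham operator is left inverse to the unit map in $\KK^G$.

The second is inflation. A natural left inverse is given by averaging the operator of a Kasparov module over $Z$ and passing to the $Z$-invariant vectors.

The third is $A\mapsto A\rtimes\T$, with the dual action of $\widehat\T$ and the natural action of~$H$. The Takai isomorphism $(A\rtimes\T)\rtimes\widehat\T\cong A\otimes\Comp(L^2\T)$ is natural in the pair $(A,\T)$, hence $\T\rtimes H$-equivariant. So the crossed product by $\widehat\T$ is left inverse to this functor, up to natural isomorphism.

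The fourth is given by Theorem~\ref{thm:main} for the countable group $\widehat\T\rtimes H$.
\end{proof}

\section{Spin and $G$-cell algebras}\label{sec:spin}

From now on $G$ is finite. We determine what the crossed products by subgroups of $G$ fail to detect.

\subsection{Recollections and notation}
Let $\mathfrak B=\langle\C\rangle_\loc\subseteq\KK$ be the bootstrap class. It consists of the algebras satisfying the UCT, and an object of $\mathfrak B$ with trivial K-theory is zero~\cite{rs}. If $P\in\Cell^G$, then $P\rtimes H\in\mathfrak B$ for all $H\leqslant G$, since this holds for the generators. Cell algebras are preserved by tensor products and by restriction~\cite[\S2]{mackey}. Every $A\in\KK^G$ has a \emph{cell approximation}, that is, a distinguished triangle
\begin{equation}\label{eq:approx}
P\to A\to N\to P[1]
\end{equation}
with $P\in\Cell^G$ and $K^H_*(N)=0$ for all $H\leqslant G$; see \cite[\S2]{ttKK}.

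Let $C$ be a cyclic group of order $n$ with a chosen generator $c$, and let $\chi$ be the character with $\chi(c)=\exp(2\pi i/n)$. The virtual character $e=\prod_{0<l<n}(1-\chi^l)$ takes the value $n$ on generators of $C$ and vanishes elsewhere. So
\[
O_C:=R(C)[1/e]\cong\Z[\exp(2\pi i/n),1/n]
\]
is a Dedekind ring. Let $\mathcal S^C\subseteq\KK^C$ be the full subcategory of objects on which $e$ acts invertibly, and let $U_C\in\langle\C\rangle_\loc$ be the homotopy colimit of $\C\xrightarrow{e}\C\xrightarrow{e}\cdots$. Tensoring with $U_C$ is left adjoint to the inclusion of $\mathcal S^C$. We have $U_C\otimes U_C\cong U_C$ and $K^C_*(U_C\otimes X)=K^C_*(X)[1/e]$; cf.\ \cite[\S2]{ttKK}. For $C\leqslant G$ put
\[
\Phi^C\colon\KK^G\to\mathcal S^C,\qquad\Phi^CA=U_C\otimes\Res^G_CA .
\]
This functor preserves triangles, coproducts and tensor products. The element $e$ restricts to zero on every proper subgroup of $C$. Hence so do all objects of $\mathcal S^C$, and by Frobenius reciprocity $U_C\otimes X\cong0$ if $X$ is induced from a proper subgroup of~$C$.

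\begin{lemma}\label{lemma:detect}
If $\Phi^CA\cong0$ for all cyclic $C\leqslant G$, then $A\cong0$.
\end{lemma}

\begin{proof}
By Arano and Kubota \cite[Cor.~3.13]{ak} (see also \cite[Thm.~2.1]{mn}), an object of $\KK^G$ vanishes if its restrictions to all cyclic subgroups do. We show $\Res^G_CA\cong0$ by induction on $n=|C|$. Let $0<l<n$. By Bott periodicity, the cone of $1-\chi^l$ on $\C$ is a shift of $C(S^1)$, where $C$ rotates the circle through $\chi^l$. This algebra is an extension of $C(C/H)$ by its suspension, for the proper subgroup $H=\ker\chi^l$. By induction its tensor product with $\Res^G_CA$ vanishes. So $e$ is invertible on $\Res^G_CA$, and $\Res^G_CA\cong\Phi^CA\cong0$.
\end{proof}

\subsection{The spin decomposition}
As $C$ is abelian, $c$ acts on every $C$-algebra $X$ by an equivariant automorphism. Let $\theta_X\in\KK^C(X,X)$ be its class. It is natural for $*$-homomorphisms, hence for all morphisms of $\KK^C$. We have $\theta_X^n=1$ and $\theta_{X\otimes Y}=\theta_X\otimes\theta_Y$. Also $\theta_{U_C}=1$, because $\theta_\C=1$ and $\KK^C(U_C,U_C)\cong\KK^C(\C,U_C)$.

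Over $O_C$ we have $t^n-1=\prod_k(t-\chi^k)$, and the differences of the roots are units. Since idempotents split in $\KK^C$, every $X\in\mathcal S^C$ decomposes naturally as
\[
X=\bigoplus_{k\in\Z/n}X_k,\qquad\theta_{X_k}=\chi^k\cdot\id .
\]

\begin{defi}\label{def:spin}
An object $X\in\mathcal S^C$ has \emph{spin} $k$ if $X=X_k$. An object $A\in\KK^G$ is \emph{spinless} if $\Phi^CA$ has spin $0$ for every cyclic $C\leqslant G$.
\end{defi}

The name is borrowed from the twist on representations of the Drinfeld double. Spins add under tensor products, and having spin $0$ does not depend on the choice of~$c$. The functors $\KK^C(Y,(\Phi^C-)_k)$ are direct summands of homological functors, and $(\Phi^C-)_k$ preserves coproducts. So the spinless objects form a localizing subcategory. As $\Phi^C$ sends $C(G/H)$ to a sum of copies of $U_C$, all $G$-cell algebras are spinless.

\begin{lemma}\label{lemma:zero}
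Let $C\leqslant G$ be cyclic and suppose that $A\rtimes C\in\mathfrak B$. Then the triangle \eqref{eq:approx} induces isomorphisms
\[
\Phi^CP\cong(\Phi^CA)_0\qquad\text{and}\qquad\Phi^CN\cong\bigoplus_{k\neq0}(\Phi^CA)_k .
\]
\end{lemma}

\begin{proof}
For any $C$-algebra $X$, the morphism $1+\theta_X+\dots+\theta_X^{n-1}$ factors through $X\rtimes C$ with the trivial action. Indeed, the Hilbert module $X\rtimes C$, on which $X$ and $C$ act by left multiplication, defines a class in $\KK^C(X,X\rtimes C)$. The Hilbert $X$-module $\bigoplus_{s\in C}u_sX$, with the left action of $X\rtimes C$ and the $C$-action $\rho$ defined as in \S\ref{subsec:hat}, defines a class in $\KK^C(X\rtimes C,X)$. Their product is $\bigoplus_su_sX$ with the conjugation action, and the summand $u_sX$ represents the automorphism given by~$s^{-1}$.

The algebra $N\rtimes C$ lies in $\mathfrak B$ and has trivial K-theory, so it is zero in $\KK$. Thus $1+\theta+\dots+\theta^{n-1}$ vanishes on $\Phi^CN$. On $(\Phi^CN)_0$ it equals the unit $n$, so $(\Phi^CN)_0\cong0$. Since $\Phi^CP$ has spin $0$, the claim follows.
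\end{proof}

\begin{thm}\label{thm:cell}
An object $A\in\KK^G$ is a $G$-cell algebra if and only if it is spinless and $A\rtimes C\in\mathfrak B$ for all cyclic $C\leqslant G$.
\end{thm}

\begin{proof}
We have seen that both conditions are necessary. If they hold, then $\Phi^CN\cong0$ for all $C$ by Lemma~\ref{lemma:zero}, and $N\cong0$ by Lemma~\ref{lemma:detect}.
\end{proof}

Kazhdan covers show that the spin condition is needed.

\begin{prop}\label{prop:sharp}
Let $\Gamma\rtimes C$ be a Kazhdan cover of the cyclic group $C$, and consider the $C$-algebra $Y=\Cstar_r\Gamma$. For $k\neq0$, the object $X=(\Phi^CY)_k$ is nonzero, although $X\rtimes H\cong0$ in $\KK$ for all $H\leqslant C$.
\end{prop}

\begin{proof}
The morphism $\theta_X-1=\chi^k-1$ is invertible. It descends to zero on $X\rtimes C$, where $c$ acts by an inner automorphism. So $X\rtimes C\cong0$, and for proper subgroups already the restriction of $X$ vanishes.

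Let $J$ be the kernel of $Y\otimes_{\max}Y\to Y\otimes Y$, and let $\sigma(u_s\otimes u_\gamma)=u_s\rho_\gamma$ be the two-sided regular representation on $\ell^2\Gamma$. It is equivariant for the diagonal action of~$C$. Restricted to $\ell^2\Gamma$, the isometries $V_0$ from Lemma~\ref{lemma:compact} intertwine $u_s\rho_\gamma$ with $u_s\rho_\gamma\otimes\lambda_\gamma$, up to compact operators and arbitrarily small errors. The latter operators form the regular representation of $\Gamma\times\Gamma$. So the essential norm of $\sigma(y)$ is at most $\|y\|_{\min}$, and $\sigma(J)\subseteq\Comp(\ell^2\Gamma)$.

Let $q$ be the image of $p$ under $\gamma\mapsto u_\gamma\otimes u_\gamma$. It is a $C$-invariant projection, and it lies in $J$ because $(\lambda\otimes\lambda)(p)=0$. Put $q_l=(c^l\otimes1)(q)$. Then $\sigma(q_l)$ is equivalent to the projection onto the vectors of $\ell^2(c^{-l}\Gamma)$ that are invariant under conjugation by $\Gamma$. By (K2) it vanishes for $0<l<n$, while $\sigma(q_0)$ projects onto $\C\delta_1$. Thus $\sigma$ sends $\sum_{l=0}^{n-1}\chi^{-kl}[q_l]\in K^C_0(J)$ to $1\in R(C)$.

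It follows that $c\otimes1$ has a nonzero $\chi^k$-eigenspace in $K_0^C(J)[1/e]$. By the six-term sequence, the same is true in $K^C_*(Y\otimes_{\max}Y)[1/e]$ or in $K^C_*(Y\otimes Y)[1/e]$. Both tensor products with $Y$ define triangulated, coproduct-preserving, $R(C)$-linear functors on $\KK^C$. So these two eigenspaces are $K^C_*(X\otimes_{\max}Y)$ and $K^C_*(X\otimes Y)$, and $X\not\cong0$.
\end{proof}

By the Mackey formula, $\Ind_C^GX$ has the same properties for any finite group $G\geqslant C$. So the UCT for crossed products does not by itself characterize $\Cell^G$, unless $G$ is trivial.

\section{Tensor powers and nuclear algebras}\label{sec:powers}

If $X$ has spin $k\in\Z/n$, then $X^{\otimes n}$ has spin $0$. We show that it still remembers $k$, by refining spin to an invariant with values in $\Z/n^2$.

\subsection{Tensor induction}
Write $\mathcal C^C=\mathcal S^C\cap\Cell^C$. Since $U_C\otimes-$ kills $C(C/H)$ for $H\neq C$, we have $\mathcal C^C=\langle U_C\rangle_\loc\subseteq\langle\C\rangle_\loc$. In particular $K^C_*$ detects the zero object of $\mathcal C^C$.

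\begin{lemma}\label{lemma:reduced}
A tensor-nilpotent object of $\mathcal C^C$ is zero.
\end{lemma}

\begin{proof}
It suffices to show that $W\otimes W\not\cong0$ if $W\in\mathcal C^C$ and $M=K_*^C(W)\neq0$. The $O_C$-module $M$ has a projective resolution of length one. Realize it by summands of sums of shifts of $U_C$ and tensor with $W$, as in~\cite{rs}. This exhibits $K^C_*(W\otimes W)$ as an extension of $\Tor_1^{O_C}(M,M)$ by $M\otimes_{O_C}M$. If $M$ is not torsion, the tensor product is nonzero. Otherwise $M$ contains a residue field $\Bbbk$ of $O_C$. Since $\Tor_1$ is left exact over a Dedekind ring, $\Tor_1(M,M)$ then contains $\Tor_1(\Bbbk,\Bbbk)\neq0$.
\end{proof}

Let $n\geqslant2$, and let $\tilde C$ be cyclic of order $n^2$ with generator $h$ and corresponding character $\tilde\chi$. For a $C$-algebra $A$, let $\Nm A$ be the algebra $A^{\otimes n}$ with the $\tilde C$-action
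\[
h\cdot(a_1\otimes\dots\otimes a_n)=(c\cdot a_n)\otimes a_1\otimes\dots\otimes a_{n-1} .
\]
Put $\Psi A=U_{\tilde C}\otimes\Nm A$. Clearly $\Psi(A\otimes B)\cong\Psi A\otimes\Psi B$.

\begin{lemma}\label{lemma:norm}
The construction $\Psi$ extends to an additive functor $\KK^C\to\mathcal S^{\tilde C}$ with the following properties.
\begin{enumerate}
\item If $X\in\mathcal S^C$ has spin $k$, then $(\Psi X)_l\cong0$ unless $l\equiv k$ modulo $n$.
\item If $W\in\mathcal C^C$, then $\Psi W$ has spin $0$, and $\Psi W\cong0$ only if $W\cong0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\Psi$ takes an equivariantly semisplit extension $J\rightarrowtail E\twoheadrightarrow B$ to the first two maps of a distinguished triangle. For $S\subseteq\{1,\dots,n\}$, let $J_S\subseteq\Nm E$ be the ideal with $J$ in the positions of $S$ and $E$ elsewhere. The ideals $I_r=\sum_{|S|=r}J_S$ are invariant, with $I_0=\Nm E$ and $I_n=\Nm J$. We have $J_S\cap J_{S'}=J_{S\cup S'}$, and semisplit extensions remain exact under minimal tensor products. Hence
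\[
I_r/I_{r+1}=\bigoplus_{|S|=r}J^{\otimes S}\otimes B^{\otimes S^c}.
\]
Each summand has a completely positive lift, so $I_r\to I_r/I_{r+1}$ has a completely positive section $\sigma$. There is also a contractive one. Indeed, if $(a_i)$ is an approximate unit of the quotient and $m_i=\max(1,\sigma(a_i^2))^{-1/2}$, then $b\mapsto m_i\sigma(a_iba_i)m_i$ is a completely positive contraction lifting $b\mapsto a_iba_i$; and liftable maps are closed under pointwise limits~\cite[Thm.~6]{arveson}. Averaging makes the section equivariant. For $0<r<n$ no set $S$ is fixed by $h$, so $I_r/I_{r+1}$ is a sum of algebras induced from proper subgroups. Thus $I_n\to I_1$ becomes invertible after tensoring with $U_{\tilde C}$. As $I_0/I_1=\Nm B$, our claim follows.

In particular $\Psi$ is split exact. It is homotopy invariant, and it is stable because $\Nm$ takes corner inclusions to corner inclusions. So it factors through $\KK^C$. It preserves coproducts, since the mixed terms in $\Nm(\bigoplus A_i)$ are again induced from proper subgroups.

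(1) The element $h^n$ acts by $c$ on each factor, so $\Psi(\theta_A)=\theta_{\Psi A}^n$. Next, $\chi\cdot\id_A=i_0^{-1}i_1$, where $i_0,i_1\colon A\to A\otimes\Comp(\C\oplus\C_\chi)$ are the two corner inclusions. The maps $\Nm i_0$ and $\Nm i_1$ are the corner inclusions for the lines $\C^{\otimes n}$ and $\C_\chi^{\otimes n}$, on which $h$ acts by $1$ and by $\chi(c)=\tilde\chi^n(h)$. So $\Psi(\chi\cdot\id)=\tilde\chi^n\cdot\id$. If $X$ has spin $k$, it follows that $\theta_{\Psi X}^n=\tilde\chi^{nk}$. Hence $(\Psi X)_l$ is annihilated by $\tilde\chi^{nl}-\tilde\chi^{nk}$, which is a unit unless $l\equiv k$ modulo~$n$.

(2) Every distinguished triangle is isomorphic to one coming from an equivariantly semisplit extension. So the objects $W$ for which $\Psi W$ has spin $0$ form a localizing subcategory. It contains $\C$, and hence $\mathcal C^C$.

For the same reason $F=K_0^{\tilde C}\circ\Psi$ is homological, and $\Psi(W[1])\cong(\Psi W)[1]$. We have $F(\C)=O_{\tilde C}$ and $F(\C[1])=0$. The ring $R(C)$ acts on $F(\C)$ through $\chi\mapsto\tilde\chi^n$. This makes $O_{\tilde C}$ a nonzero free $O_C$-module, and so a flat $R(C)$-module. Therefore
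\[
K^C_0(W)\otimes_{R(C)}F(\C)\longrightarrow F(W),\qquad x\otimes y\mapsto F(x)(y),
\]
is a natural transformation of coproduct-preserving homological functors. It is bijective for $\C$ and $\C[1]$, hence on $\langle\C\rangle_\loc$. So if $W\in\mathcal C^C$ and $\Psi W\cong0$, then $K^C_*(W)=0$ and $W\cong0$.
\end{proof}

\subsection{The nilpotence theorem}

\begin{thm}\label{thm:powers}
Let $A\in\KK^G$, and suppose that $A\rtimes C$ and $A^{\otimes|C|}\rtimes C$ lie in $\mathfrak B$ for all cyclic $C\leqslant G$. Then the cone $N$ in \eqref{eq:approx} satisfies $N^{\otimes|G|^2}\cong0$. If $A$ is also dualizable in $\KK^G$, then $A\in\Cell^G$.
\end{thm}

\begin{proof}
Let $C\leqslant G$ be cyclic of order $n$, let $k\neq0$ in $\Z/n$, and put $X=(\Phi^CA)_k$. We claim that $W=X^{\otimes n}$ is zero.

The object $W$ has spin $0$ and restricts to zero on proper subgroups of $C$. It is a summand of $\Phi^C(A^{\otimes n})$, which is a homotopy colimit of copies of $A^{\otimes n}$, so $W\rtimes C\in\mathfrak B$. Theorem~\ref{thm:cell} for the group $C$ gives $W\in\mathcal C^C$. By Lemma~\ref{lemma:norm}(2), $\Psi W\cong(\Psi X)^{\otimes n}$ has spin~$0$.

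By Lemma~\ref{lemma:norm}(1), $\Psi X$ is the sum of the $n$ objects $Z_l=(\Psi X)_l$ with $l\equiv k$ modulo~$n$. Each $Z_l^{\otimes n}$ is a summand of $\Psi W$ and has spin $nl=nk\neq0$ in $\Z/n^2$. So $Z_l^{\otimes n}\cong0$. Expanding the tensor power, we get $\Psi(W^{\otimes n})\cong(\Psi X)^{\otimes n^2}\cong0$. Now Lemma~\ref{lemma:norm}(2) gives $W^{\otimes n}\cong0$, and Lemma~\ref{lemma:reduced} proves the claim.

By Lemma~\ref{lemma:zero}, $\Phi^CN$ is a sum of $n-1$ objects whose $n$-th powers vanish. So $(\Phi^CN)^{\otimes n^2}\cong0$ for every $C$, and Lemma~\ref{lemma:detect} yields the first assertion.

If $A$ is dualizable, then so is each $X$ in the tensor category $\mathcal S^C$. Then $X$ is a retract of $X\otimes X^\vee\otimes X$, and by iteration of $X^{\otimes n}\otimes(X^\vee)^{\otimes(n-1)}\cong0$. Thus $\Phi^CN\cong0$ for all $C$, and $N\cong0$.
\end{proof}

\subsection{The K\"unneth spectral sequence for nuclear algebras}

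\begin{thm}\label{thm:nuclear}
Suppose that every separable nuclear $\Cstar$-algebra satisfies the UCT. Let $G$ be finite, and let $A$ and $B$ be separable nuclear $G$-$\Cstar$-algebras.
\begin{enumerate}
\item The cone of the cell approximation of $A$ is tensor-nilpotent. If $A$ is dualizable in $\KK^G$, then $A\in\Cell^G$.
\item There is a strongly convergent spectral sequence
\[
E^2_{p,q}=\Tor_p^{R^G}(k^G_*A,k^G_*B)_q\quad\Longrightarrow\quad K^G_{p+q}(A\otimes B),
\]
where $\Tor$ is formed in Mackey modules over the representation Green functor $R^G$ and evaluated at $G/G$.
\end{enumerate}
\end{thm}

\begin{proof}
Tensor products and crossed products by finite groups preserve nuclearity, so (1) follows from Theorem~\ref{thm:powers}.

For (2), take the triangle \eqref{eq:approx} and put $M=N\otimes B$. This object is tensor-nilpotent by~(1). It lies in the localizing subcategory generated by the nuclear $G$-algebras, so $M\rtimes C\in\mathfrak B$ for all cyclic $C$. Let $P'\to M$ be its cell approximation. By Lemma~\ref{lemma:zero}, $\Phi^CP'\in\mathcal C^C$ is a summand of $\Phi^CM$. It is therefore tensor-nilpotent, and zero by Lemma~\ref{lemma:reduced}. So $P'\cong0$, and $K^G_*(M)=0$.

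Consequently $K^G_*(P\otimes B)\cong K^G_*(A\otimes B)$. Since $k^G_*P\cong k^G_*A$, the K\"unneth spectral sequence of \cite[\S5]{mackey} for the $G$-cell algebra $P$ and the algebra $B$ has the required form, and it converges strongly.
\end{proof}

\end{document}
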